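\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{The exact order of the block Rademacher complexity of VC classes, with an application to kernel smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constants, the largest block Rademacher complexity that a Vapnik--Chervonenkis type class can have along a regenerative Markov chain. The answer is an explicit functional of the law of the regeneration time, the sample size, the variance and the characteristic of the class. Only a finite mean is required of the regeneration time, and the matching lower bound holds for each such law as soon as the entropy exponent is at least $2$. The same functional gives the exact worst-case order of the expected supremum of the empirical process of the stationary chain. Both results come from an optimal local maximal inequality for independent variables with an arbitrary integrable envelope. As an application, we find the worst-case uniform rate of the kernel density estimator when the regeneration time has a moment of order $p>1$. This rate has no logarithmic factor.
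\end{abstract}

\noindent\textbf{Keywords}: Markov chains; Rademacher complexity; Maximal inequalities; Lower bounds; Kernel smoothing.

\section{Introduction}

Let $X=(X_i)_{i\in\mathbb N}$ be a positive Harris recurrent Markov chain with stationary distribution $\pi$, and let $\F$ be a countable class of bounded measurable functions. Uniform guarantees for estimators computed from one trajectory usually require a bound on
\[
Z_n=\sup_{f\in\F}\Big|\sum_{i=1}^n\big(f(X_i)-\pi(f)\big)\Big|.
\]
Regeneration cuts the trajectory into independent blocks $B_1,B_2,\ldots$, whose lengths are distributed as the regeneration time $\tau_A$. Writing $f'(B)$ for the sum of $f$ over the block $B$, \cite{BP} control $Z_n$ through the \textit{block Rademacher complexity}
\[
R_{n,B}(\F)=\E_A\sup_{f\in\F}\Big|\sum_{k=1}^n\epsilon_kf'(B_k)\Big|.
\]
Their main theorem concerns Vapnik--Chervonenkis (VC) classes with envelope $1$, characteristic $(C,v)$ and $\E_A[f'(B_1)^2]\le\sigma^2$. It states that, for every $t\ge\sigma$,
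\begin{equation}\label{eq:BP}
R_{n,B}(\F)\le M\Big[vt\log\frac{Ct}{\sigma}+\sqrt{vn\sigma^2\log\frac{Ct}{\sigma}}\Big]+\frac{n\E_A[\tau_A^p]}{t^{p-1}},
\end{equation}
with a variant for exponential moments. This bound is still in use; see for instance \cite{BLM}.

In this paper we find the best possible bound. We define in \eqref{eq:Phi} an explicit quantity $\Phi_n$ and prove that, for every $n$, $\sigma$, $(C,v)$ with $v\ge2$, and every law of $\tau_A$ with finite mean,
\[
\sup R_{n,B}(\F)\asymp\Phi_n(\tau_A,\sigma).
\]
The supremum runs over all chains and classes with these data, and the constants are universal (Theorem~\ref{th:main}). Hence no bound depending on the same data can improve on $\Phi_n$ by more than a constant. The upper bound also holds for $1\le v<2$, where it need not be attained (Remark~\ref{rem:v}). We then show that the worst-case order of $\E_\pi Z_n$ is $n\wedge\Phi_m$, where $m=\lceil n/\E_A\tau_A\rceil$ and $\sigma$ now refers to the centered class (Theorem~\ref{th:expectation}).

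The best earlier bound that we know of comes from the independent case. For bounded VC classes, local maximal inequalities go back to \cite{EM} and \cite{GG}. \cite{GK} give a lower bound in the Gaussian regime, and \cite{Major} obtains sharp tail estimates when the variance is very small. Unbounded envelopes are treated by \cite{vdVW} and by \citet[Corollary 5.1]{CCK}. Applied to the blocks, the latter result already improves on \eqref{eq:BP}. With $\gamma=\log C$, $\sigma\le\|\tau_A\|_2$ and $p\ge2$, it gives
\begin{equation}\label{eq:CCK}
R_{n,B}(\F)\le M\big[\sigma\sqrt{nH_2}+\|\tau_A\|_p\,n^{1/p}H_2\big],\qquad H_2=\gamma+v\log\frac{\|\tau_A\|_2}{\sigma}.
\end{equation}
One consequence of our result is that the last factor $H_2$ can be replaced by $p\gamma^{1-1/p}$, which does not depend on $\sigma$. For a fixed characteristic and $\sigma=n^{-1/2}$, for example, the bound drops from $n^{1/p}\log n$ to $n^{1/p}$.

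Two-sided worst-case results were obtained recently for \textit{finite} classes of independent variables, under a moment or an Orlicz constraint on the envelope \citep{BK,Chang}. The logarithmic denominator in \eqref{eq:kappa} below, which is of Bennett type, also appears there. Here the class may be infinite and the whole law of the envelope is prescribed. Many scales of the envelope can then contribute at once, and the extremal classes are built from trees. For other inequalities based on regeneration we refer to \cite{Adamczak}, \cite{Jerison} and \cite{BA}.

\paragraph{Kernel density estimator.}
For $p>2$ and polynomial bandwidths $h_n$, \cite{BP} obtain the uniform rate $\{\log(n/h_n)/r_n\}^{1/2}$, where $r_n=nh_n^{dp/(p-1)}$. We obtain $r_n^{-\min(1/2,\,1-1/p)}$ for every $p>1$ and all bandwidths such that $r_n\ge1$, and we show that this cannot be improved in the worst case.

\paragraph{Outline.}
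Section~\ref{sec:back} fixes the Markov framework. Section~\ref{sec:rad} solves the problem for independent variables and relates it to blocks. The main results are in Section~\ref{sec:main}, and kernel smoothing is treated in Section~\ref{sec:appli}.

\section{Regenerative Markov chains}\label{sec:back}

An atom is a set $A$ on which the transition probability $P(x,\cdot)$ does not depend on $x$. We work under the following hypothesis.
\begin{itemize}
\item[(H)] The chain $X$, with state space $E$, is positive Harris recurrent and has an atom $A$ with $\pi(A)>0$.
\end{itemize}
A positive Harris chain with a one-step minorization, which is the setting of \cite{BP}, satisfies (H) after splitting \citep{Nummelin}. Aperiodicity will not be needed.

Let $\tau_A=\tau_A(1)<\tau_A(2)<\cdots$ be the times $i\ge1$ at which $X_i\in A$, and put
\[
B_k=(X_{\tau_A(k)+1},\ldots,X_{\tau_A(k+1)}),\qquad k\ge1.
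\]
The subscripts in $\P_\nu$ and $\P_A$ indicate that $X_0\sim\nu$ and $X_0\in A$. Unless another initial law is indicated, the law and the norms of $\tau_A$ are taken under $\P_A$. We write $\ell(B)$ for the length of a block and $\mu=\E_A\tau_A<\infty$. Under any initial law the blocks are i.i.d., with $\ell(B_k)$ distributed as $\tau_A$. Moreover \citep[Chapter 10]{MT}, for bounded $f$ and $j\ge1$,
\begin{equation}\label{eq:pitman}
\E_Af'(B_1)=\mu\,\pi(f),\qquad \P_\pi(\tau_A=j)=\P_A(\tau_A\ge j)/\mu .
\end{equation}

Throughout, $M$ denotes a universal constant, $a\lesssim b$ means $a\le Mb$, and $\log_+x=\max(\log x,0)$. All classes are countable.

\section{Block Rademacher complexity}\label{sec:rad}

\subsection{The independent case}

Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d., let $(\epsilon_k)$ be independent Rademacher variables, and set
\[
R_n(\G)=\E\sup_{g\in\G}\Big|\sum_{k=1}^n\epsilon_kg(\xi_k)\Big|.
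\]
Covering numbers $\mathcal N$ are defined with closed balls.

\begin{definition}
Let $v\ge1$ and $C\ge(3\sqrt e)^v$. A class $\G$ is VC with envelope $F$ and characteristic $(C,v)$ if $|g|\le F$ for all $g\in\G$, and
\[
\mathcal N(\varepsilon\|F\|_{L_2(Q)},\G,L_2(Q))\le C\varepsilon^{-v}
\]
for all $0<\varepsilon<1$ and all probability measures $Q$ with $0<\|F\|_{L_2(Q)}<\infty$. We put $\gamma=\log C$, so that $\gamma\ge v$.
\end{definition}

For every $r>0$, such a class has an $r$-net in $L_2(Q)$, made of its own elements, of cardinality at most
\begin{equation}\label{eq:net}
C\,\big(1\vee 2\|F\|_{L_2(Q)}/r\big)^v .
\end{equation}
Conditioning $Q$ on a set $D$ shows that $\G\ind_D$ is VC with envelope $F\ind_D$ and the same characteristic.

We also write $F$ for the variable $F(\xi)$, and we assume that $\E F<\infty$. Let $\sigma\in(0,\infty]$ and $s=\sigma\sqrt n$. Define
\[
\rho=\Big\|\frac F\sigma\wedge\sqrt{\frac nv}\Big\|_2,\qquad H=\gamma+v\log_+\rho,\qquad
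L=\sup\Big\{t\ge0:Ht^2\le n\min\big(\sigma^2,\E(F\wedge t)^2\big)\Big\}.
\]
For $t>0$, define $N(t)=n\P(F>t)$, $\Gamma(t)=\gamma+v\log_+(N(t)/v)$ and
\begin{equation}\label{eq:kappa}
\kappa(t)=\min\big\{N(t),\,v+\varphi_t(\Gamma(t))\big\},\qquad\text{where}\quad\varphi_t(y)=\frac{y}{\log(e+t^2y/s^2)}.
\end{equation}
The quantity of interest is
\begin{equation}\label{eq:Phi}
\Phi_n(F,\sigma)=HL+\int_0^\infty\kappa(t)\,dt .
\end{equation}
The first term is the Gaussian contribution, and it is at most $\sigma\sqrt{nH}$. In the second, $\kappa(t)$ can be read as the number of observations at which a single function of the class can be made to exceed $t$. We shall often use
\[
I=\int_0^\infty\min(N(t),v)\,dt\le\int_0^\infty\kappa(t)\,dt .
\]

\begin{lemma}\label{lem:L}
The number $L$ is finite and at most $s/\sqrt H$. The inequality defining it holds at $t=L$. Moreover:
\begin{enumerate}[(i)]
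\item if $L<s/\sqrt H$, then $H\le2\gamma$ and $N(t)\le H$ for all $t>L$;
\item for all $t>L$, $\ v\log_+\big(\sqrt n\|F\wedge t\|_2/(t\sqrt H)\big)\le H-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $t\mapsto\|F\wedge t\|_2/t$ is continuous, nonincreasing and tends to $0$. This gives the first two sentences. Put $t_1=s/\sqrt H\le s/\sqrt v$.

Suppose that $L<t_1$. Then $n\E(F\wedge t)^2<Ht^2$ for $t\in(L,t_1)$, hence for all $t>L$. This yields (ii) and $N(t)\le H$. If $\sigma=\infty$, then $H=\gamma$. Otherwise $\rho\le\sqrt{H/v}\,\|F\wedge t_1\|_2/\sigma\le\sqrt{H/v}$, so $H\le\gamma+(v/2)\log(H/v)\le\gamma+H/2$.

If $L=t_1$, the ratio in (ii) is at most its value at $t_1$, which is $\|F\wedge t_1\|_2/\sigma\le\rho$.
\end{proof}

We use the following standard facts \citep{LT,BLMbook}. Symmetrization gives $\E\sup_g|\sum_{k\le n}(g(\xi_k)-\E g)|\le2R_n(\G)$. Contraction gives $R_n(\phi\circ\G)\le2R_n(\G)$ when $\phi$ is $1$-Lipschitz and $\phi(0)=0$. Finally, if $\mathcal A\subset\mathbb R^n$ lies in the centered Euclidean ball of radius $r$, then
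\begin{equation}\label{eq:dudley}
\E\sup_{a\in\mathcal A}|\langle\epsilon,a\rangle|\le r\sqrt{2\log(2|\mathcal A|)},\qquad
\E\sup_{a\in\mathcal A}|\langle\epsilon,a\rangle|\lesssim\int_0^r\sqrt{\log(2\mathcal N(\delta,\mathcal A,\ell_2))}\,d\delta .
\end{equation}

\begin{theorem}[upper bound]\label{th:upper}
Let $\G$ be VC with integrable envelope $F$ and characteristic $(C,v)$. If $\E g(\xi)^2\le\sigma^2\le\infty$ for all $g\in\G$, then $R_n(\G)\le M\,\Phi_n(F,\sigma)$.
\end{theorem}

The second step of the proof is the usual argument of \cite{GG} and \cite{CCK}. The third uses a ghost sample much larger than the original one, an idea that goes back to \cite{Devroye}.

\begin{proof}
\textit{First step: removing the largest observations.}
Let $T=\inf\{t\ge0:N(t)\le v\}$. Then $N(T)\le v$, and
\[
n\E[F\ind_{\{F>T\}}]=TN(T)+\int_T^\infty N(t)\,dt\le vT+\int_T^\infty N(t)\,dt=I.
\]
At a cost of at most $I$, we may therefore replace $\G$ by $\G\ind_{\{F\le T\}}$. This class is VC with envelope $F_T=F\ind_{\{F\le T\}}$. We may assume that $T>0$.

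Fix $L'>L$, and let $\tilde g$ be $g$ clipped to $[-2L',2L']$. Put $\psi_t(z)=\min\{1,(|z|/t-1)_+\}$. This function is $1/t$-Lipschitz and lies between $\ind_{\{|z|>2t\}}$ and $\ind_{\{|z|>t\}}$. Thus $|g-\tilde g|\le2\int_{L'}^\infty\psi_t(g)\,dt$, and
\begin{equation}\label{eq:split}
R_n(\G)\le R_n(\tilde\G)+2\int_{L'}^\infty D(t)\,dt,\qquad D(t)=\E\sup_{g\in\G}\sum_{k=1}^n\psi_t(g(\xi_k)).
\end{equation}

\step{Second step: the clipped class.}
Put $r=2L'\sqrt H$. Since $L'>L$, we have $n\E\tilde g^2\le r^2$ for all $g$. Let
\[
\hat r^2=\sup_g\sum_{k\le n}\tilde g(\xi_k)^2,\qquad \hat V^2=\sum_{k\le n}F_T(\xi_k)^2,\qquad \hat H=\gamma+v\log(1+\hat V/r).
\]
Clipping is $1$-Lipschitz. By \eqref{eq:net}, the vectors $(\tilde g(\xi_k))_{k\le n}$ therefore satisfy $\log(2\mathcal N(\delta))\le3\hat H+v\log_+(r/\delta)$. By \eqref{eq:dudley}, their conditional Rademacher average is $\lesssim(\hat r+r)\hat H^{1/2}$.

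Symmetrization and contraction give $\E\hat r^2\le r^2+16L'R_n(\tilde\G)$. Put $H'=\gamma+v\log(1+\E\hat V/r)$. The Cauchy--Schwarz and Jensen inequalities give
\[
R_n(\tilde\G)\lesssim r\sqrt{H'}+\sqrt{L'H'R_n(\tilde\G)},\qquad\text{hence}\qquad R_n(\tilde\G)\lesssim L'(H+H').
\]
Now $\E\hat V\le\sqrt n\|F\wedge T\|_2\le(1\vee T/L')\sqrt n\|F\wedge L'\|_2$. By Lemma~\ref{lem:L}(ii), it follows that $H'\le2H+vT/L'$. Therefore
\begin{equation}\label{eq:clipped}
R_n(\tilde\G)\lesssim HL'+vT\le HL'+I.
\end{equation}

\step{Third step: counting large values.}
Clearly $D(t)\le N(t)$, and $D(t)=0$ for $t\ge T$. We claim that, for $0<t<T$,
\begin{equation}\label{eq:count}
D(t)\lesssim\kappa(t)+\min\{N(t),s^2/t^2\}+v\log(T/t).
\end{equation}
This is trivial if $\sigma=\infty$, so let $\sigma<\infty$. Take an integer $q\ge1$ and an array $(\xi_{kj})_{k\le n,\,j\le q}$ of independent copies of $\xi$. Let $\hat N$ be the number of entries at which $F_T>t$. All the functions $\psi_t\circ g$ vanish at the other entries.

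If $\hat N>0$, apply \eqref{eq:net} to the empirical measure of these $\hat N$ entries, with radius $vt/\hat N$. If $\hat N=0$, take any single function. We obtain $\G_0\subset\G$ such that each $g\in\G$ has a $g_0\in\G_0$ with
\[
\sum_{k,j}|\psi_t(g(\xi_{kj}))-\psi_t(g_0(\xi_{kj}))|\le v,\qquad\text{and}\qquad|\G_0|\le C\Big(1\vee\frac{2T\hat N}{vt}\Big)^v.
\]
Since $\E\hat N\le qN(t)$ and $N(t)>v$, Jensen's inequality gives
\[
\E\log(2|\G_0|)\le\Lambda:=3\Gamma(t)+v\log(qT/t).
\]
Let $\hat S=\sup_g\sum_{k,j}\psi_t(g(\xi_{kj}))$ and $S=\E\hat S$. We have $n\E\psi_t(g)\le s^2/t^2$ and $\psi_t^2\le\psi_t$. Symmetrization and the first bound in \eqref{eq:dudley} yield $S\le qs^2/t^2+2v+2\sqrt{2\Lambda S}$. Hence
\[
S\le2qs^2/t^2+12\Lambda .
\]

Next choose independent uniform indices $J_k\in\{1,\ldots,q\}$. The variables $\xi_{kJ_k}$, $k\le n$, are independent copies of $\xi$. Let $\lambda=\log(1+q)$. Conditionally on the array, for each $g$,
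\[
\E_J\exp\Big(\lambda\sum_k\psi_t(g(\xi_{kJ_k}))\Big)\le\exp\Big(\frac{e^\lambda-1}{q}\,\hat S\Big)=e^{\hat S}.
\]
Summing over $\G_0$ and using Jensen's inequality, we get
\[
D(t)\le v+\frac{\Lambda+S}{\lambda}\le v+\frac{13\Lambda+2qs^2/t^2}{\log(1+q)}.
\]
Take $q=\lceil x\rceil$ with $x=t^2\Gamma(t)/s^2$. Then $qs^2/t^2\le\Gamma(t)+s^2/t^2$ and $2\log(1+q)\ge\log(e+x)$. Thus
\[
D(t)\lesssim v+\varphi_t(\Gamma(t))+s^2/t^2+v\log(T/t).
\]
Together with $D(t)\le N(t)$, this proves \eqref{eq:count}.

\step{Fourth step: integration.}
We have $\int_0^Tv\log(T/t)\,dt=vT\le I$. If $L=s/\sqrt H$, then $\int_L^\infty s^2t^{-2}dt=HL$. Otherwise Lemma~\ref{lem:L}(i) gives $N(t)\le2\Gamma(t)$ for $t>L$. Since $\min(2,1/x)\le3/\log(e+x)$, we then have $\min\{N(t),s^2/t^2\}\le3\kappa(t)$ for $t>L$. In both cases $\int_L^\infty D(t)\,dt\lesssim\Phi_n(F,\sigma)$. Insert this and \eqref{eq:clipped} into \eqref{eq:split}, and let $L'\downarrow L$.
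\end{proof}

Under moment conditions, $\Phi_n$ has simple upper bounds.

\begin{proposition}\label{prop:moments}
Let $H_2=\gamma+v\log_+(\|F\|_2/\sigma)$, and let $\sigma<\infty$ in (ii) and (iii).
\begin{enumerate}[(i)]
\item For $1\le p\le2$, $\ \Phi_n(F,\infty)\lesssim\|F\|_p\,n^{1/p}\gamma^{1-1/p}$.
\item For $p\ge2$, $\ \Phi_n(F,\sigma)\lesssim\sigma\sqrt{nH_2}+p\|F\|_p\,n^{1/p}\gamma^{1-1/p}$.
\item For $\lambda>0$, let $\Theta=\lambda^{-1}\log(e+n\E e^{\lambda F}/v)$ and $\Gamma_0=\gamma+v\log_+(n/v)$. If $\Theta<\infty$, then $\Phi_n(F,\sigma)\lesssim\sigma\sqrt{nH_2}+\Theta\,(v+\varphi_\Theta(\Gamma_0))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_0=\|F\|_p(n/\gamma)^{1/p}$, so that $N(t)\le\gamma(t_0/t)^p$. For $t\le t_0$ we have $\kappa(t)\le3\gamma+vp\log(t_0/t)$. Also $\int_{t_0}^\infty N=n\E(F-t_0)_+\le\gamma t_0$. Hence $\int_0^\infty\kappa\le(4+p)\gamma t_0$. Since $HL\le\sigma\sqrt{nH_2}$, this proves (ii). In (i) we have $H=\gamma$ and $\gamma L^2\le nL^{2-p}\E F^p$, so $L\le t_0$.

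For (iii), the bound $N(t)\le ve^{\lambda(\Theta-t)}$ gives $\int_\Theta^\infty N\le v\Theta$. The function $\varphi_t$ is increasing, and
\[
\varphi_t(\Gamma_0)\le(1+2\log(\Theta/t))\,\varphi_\Theta(\Gamma_0)\qquad\text{for }t\le\Theta.
\]
It remains to integrate over $(0,\Theta)$.
\end{proof}

\subsection{Extremal classes}

In this subsection $\xi$ is uniform on $[0,1]^2$, and $F$ is a function of the first coordinate with any prescribed integrable law on $[0,\infty)$.

\begin{definition}[forest classes]
Take finitely many countable rooted trees of finite depth. Attach pairwise disjoint Borel subsets of $[0,1]^2$, called cells, to their non-root vertices, and fix a Borel weight $0\le a\le F$. Choose one vertex in each tree, roots being allowed. Let $\Delta$ be the union of the cells on the paths from the roots to the chosen vertices. The forest class $\U$ consists of all the functions $(a/F)\ind_\Delta$ obtained in this way, with $0/0=0$. We write $F\U$ for the class of the functions $a\ind_\Delta$. A tree of depth one is called a star.
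\end{definition}

\begin{lemma}\label{lem:forest}
If there are at most $v/2$ trees, or if $|\U|\le C$, then $\U$ is VC with envelope $1$ and $F\U$ is VC with envelope $F$, both with characteristic $(C,v)$.
\end{lemma}

\begin{proof}
The claim for $F\U$ follows from the claim for $\U$, applied to the measure $F^2Q/Q(F^2)$. The case $|\U|\le C$ is obvious. Suppose there are $w\le v/2$ trees, fix $Q$ and $\varepsilon$, and put $\eta=\varepsilon^2/w$.

Go through the non-root vertices from the deepest level upward. Mark a vertex $z$ if some downward path starting at $z$ has all its other vertices unmarked and has cells of total $Q$-mass larger than $\eta$. The vertex $z$ is the nearest marked ancestor of every vertex on this path, counting a vertex among its own ancestors. The paths of distinct marked vertices are therefore disjoint, and at most $1/\eta$ vertices are marked.

Now replace each chosen vertex by its nearest marked ancestor, or by the root if there is none. This removes mass at most $\eta$ in each tree, since otherwise the highest removed vertex would have been marked. So we have an $\varepsilon$-net. If tree $i$ has $k_i$ marked vertices, the cardinality of the net is at most
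\[
\prod_{i\le w}(1+k_i)\le(1+\varepsilon^{-2})^w\le2^w\varepsilon^{-2w}\le C\varepsilon^{-v}.\qedhere
\]
\end{proof}

\begin{theorem}[lower bound]\label{th:lower}
Let $v\ge2$, $C\ge(3\sqrt e)^v$, $n\ge1$ and $0<\sigma<\infty$. There is a forest class $\U$ satisfying the hypothesis of Lemma~\ref{lem:forest} such that $\E g(\xi)^2\le\sigma^2$ for all $g\in F\U$, and
\[
R_n(F\U)\ge\Phi_n(F,\sigma)/M.
\]
\end{theorem}

\begin{proof}
Put $w=\lfloor v/2\rfloor\ge v/4$. We build four forest classes, each of which accounts for a part of $\Phi_n$. The best of the four proves the theorem.

\step{First step: Poissonization.}
Let $\mathsf N$ be an independent Poisson variable with mean $n$, and set
\[
S(\Delta)=\sum_{k\le\mathsf N}\epsilon_ka(\xi_k)\ind_\Delta(\xi_k),\qquad W=\E\sup_\Delta S(\Delta),
\]
where the supremum is over the sets defining $\U$. The sequence $k\mapsto R_k$ is nondecreasing and subadditive, so $W\le\E\lceil\mathsf N/n\rceil R_n(F\U)\le2R_n(F\U)$. It thus suffices to bound $W$ from below. The variables $S(\Delta)$ are symmetric, and they are independent over disjoint sets. The quantity $W$ is the sum of the contributions of the trees, and each contribution is nonnegative because the root may be chosen.

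\step{Second step: a class with $W\gtrsim I$.}
Let $a=F$. Cut the square into $w$ strips of equal area according to the second coordinate. Partition each strip into countably many cells with $\E[F^2\ind_{\rm cell}]\le\sigma^2/w$, and let these cells be the leaves of a star. The variance constraint then holds.

In a given strip, let $F^*$ be the largest observed value of $F$, and select the cell in which it is observed. Given the points, the positive part of $S$ on this cell has expectation at least $F^*/2$. Since $\P(F^*>t)=1-e^{-N(t)/w}\ge\frac12\min(1,N(t)/w)$, we obtain
\[
W\ge\frac14\int_0^\infty\min(N(t),w)\,dt\ge I/16.
\]

\step{Third step: a class with $W\gtrsim HL$.}
Assume that $L>0$ and let $a=F\wedge L$. Call $\Delta$ a piece if $n\E[a^2\ind_\Delta]=L^2$. For a piece, $\E S(\Delta)^2=L^2$ and $\E S(\Delta)^4\le4L^4$. The Paley--Zygmund inequality and symmetry give
\[
\P(S(\Delta)\ge L/2)\ge9/128>e^{-3}.
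\]

Suppose first that $H\le4\gamma$. Since $n\E a^2\ge HL^2$, there are $\lfloor\gamma\rfloor$ disjoint pieces. Make each of them the only leaf of a star. Then $|\U|\le2^\gamma\le C$, $n\E g^2\le HL^2\le s^2$ and $W\ge\lfloor\gamma\rfloor e^{-3}L/2\gtrsim HL$.

Suppose now that $H>4\gamma$. Then $\log\rho=(H-\gamma)/v>3$, and $L=s/\sqrt H$ by Lemma~\ref{lem:L}(i). As $L\le s/\sqrt v$, we have $n\E a^2/L^2\ge v\rho^2$. Let $k=\lfloor\frac13\log\rho\rfloor$ and $b=\lceil\rho\rceil$. Take $w$ stars with $b$ leaves each, every cell being a union of $k$ disjoint pieces. There is room for them because $wbk\le v\rho^2$. Also $n\E g^2\le wkL^2\le HL^2=s^2$. On each cell, $S\ge kL/2$ with probability at least $e^{-3k}\ge1/b$. Hence $W\ge(1-e^{-1})wkL/2\gtrsim HL$.

\step{Fourth step: selecting scales.}
Put $h_1(t)=\gamma$ and $h_2(t)=v\log_+(N(t)/v)$. The function $\varphi_t$ is subadditive, so
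\[
\kappa(t)\le\min(N(t),v)+\sum_{h\in\{h_1,h_2\}}\min\{N(t),\varphi_t(h(t))\}.
\]
Fix $h\in\{h_1,h_2\}$. The corresponding summand is nonincreasing in $t$. Let $m_j$ be its value at $t=2^j$, $j\in\mathbb Z$, and put $\alpha_j=2^jm_j$. Its integral is at most $\sum_j\alpha_j$, which is finite. The indices with $m_j\le100v$ contribute at most $200I$ to this sum. Among the other indices, choose a finite set $J_0$ carrying at least half of their sum.

Let $J$ be the set of those $j\in J_0$ such that $\alpha_i\le2^{|i-j|/2}\alpha_j$ for all $i\in J_0$. Given $i\in J_0$, an index $j$ maximizing $2^{-|i-j|/2}\alpha_j$ over $J_0$ belongs to $J$, by the triangle inequality. It also satisfies $\alpha_i\le2^{-|i-j|/2}\alpha_j$. Hence $\sum_{J_0}\alpha_i\le6\sum_J\alpha_j$. It therefore remains to build, for each of the two choices of $h$, a class with $W\gtrsim\sum_J\alpha_j$.

From now on all indices are in $J$. Put $x_j=4^jm_j/s^2$ and $y_j=\log(e+x_j)\ge1$. Since $m_j\le\varphi_{2^j}(h(2^j))\le h(2^j)$, we have $m_jy_j\le h(2^j)$. For $i<j$, the definition of $J$ gives
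\[
m_j\le2^{-(j-i)/2}m_i,\qquad2^{(j-i)/2}\le x_j/x_i\le2^{3(j-i)/2},\qquad y_j\le(1+2(j-i))\,y_i .
\]
Summing geometric series, we obtain for every $i$
\begin{equation}\label{eq:scales}
\sum_{j\ge i}m_j\le4N(2^i),\qquad\sum_{j\ge i}m_jy_j\le20\,h(2^i),\qquad\sum_j4^jm_je^{-2y_j}=s^2\sum_j\frac{x_j}{(e+x_j)^2}\le3s^2 .
\end{equation}

In both constructions below, the cells of level $j$ lie in $\{F>2^j\}$ and carry the weight $a=2^j$. They can be allocated disjointly, from the highest level downward, provided that for each $i$ the cells of the levels $j\ge i$ have total probability at most $N(2^i)/n$. Note also that if $\Delta$ has weight $2^j$ and probability $\theta/n$, then
\begin{equation}\label{eq:onepoint}
\P(S(\Delta)\ge2^j)\ge\theta e^{-\theta}/2,
\end{equation}
because the right side is the probability that $\Delta$ contains exactly one point and that its sign is positive.

\step{Fifth step: the case $h=h_1$.}
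For each $j$, take $k_j=\lfloor m_j/100\rfloor$ stars with $b_j=\lceil e^{2y_j}\rceil$ leaves, each cell having probability $1/(nb_j)$. Level $j$ uses probability $k_j/n$, so the allocation is possible by \eqref{eq:scales}. The other two bounds in \eqref{eq:scales} give
\[
\log|\U|\le\sum_jk_j\log(1+b_j)\le3\sum_jk_jy_j\le\gamma,\qquad n\E g^2\le\sum_j4^jk_j/b_j\le s^2 .
\]
By \eqref{eq:onepoint}, on each cell of level $j$ we have $S\ge2^j$ with probability at least $1/(4b_j)$. Hence
\[
W\ge(1-e^{-1/4})\sum_j2^jk_j\gtrsim\sum_j\alpha_j.
\]

\step{Sixth step: the case $h=h_2$.}
Put
\[
k_j=\lfloor m_j/(100v)\rfloor\ge1,\qquad\theta_j=e^{-2y_j},\qquad b_j=\lceil e^{3k_jy_j}\rceil\le e^{4k_jy_j}.
\]
Take $w$ trees whose successive generations are indexed by the elements of $J$ in decreasing order. The vertices of level $j$ are obtained by giving $b_j$ children to each vertex of the preceding generation. Each cell of level $j$ is a union of $k_j$ disjoint sets of probability $\theta_j/n$.

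By \eqref{eq:scales}, $n$ times the total probability of the levels $j\ge i$ is at most
\[
w\Big(\sum_{j\ge i}k_j\Big)\prod_{j\ge i}b_j\le v\exp\Big(5\sum_{j\ge i}k_jy_j\Big)\le v\exp\big(h_2(2^i)/v\big)=N(2^i).
\]
So the allocation is possible. Moreover $n\E g^2\le w\sum_j4^jk_j\theta_j\le s^2$.

Since $\theta_j\le e^{-2}$, the right side of \eqref{eq:onepoint} with $\theta=\theta_j$ is at least $e^{-3y_j}$. On each cell of level $j$ we thus have $S\ge2^jk_j$ with probability at least $1/b_j$. The negative part of $S$ on such a cell has expectation at most $2^jk_j\theta_j/2$. The maximum of $S$ over the $b_j$ children of a given vertex therefore has expectation at least
\[
2^jk_j\,(1-e^{-1}-\theta_j/2)\ge2^jk_j/2 .
\]
Descend each tree by always moving to the child on which $S$ is largest. The sums on the children of the current vertex are independent of the earlier choices. Hence $W\ge w\sum_j2^jk_j/2\gtrsim\sum_j\alpha_j$.
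\end{proof}

\begin{remark}[the restriction $v\ge2$]\label{rem:v}
Theorem~\ref{th:lower} fails for $v<2$. Take $n=1$ and $F=1$, so that $\Phi_1\ge1$ for every $\sigma$. Suppose that $R_1(\G)\ge2\delta$, which implies $\P(\sup_g|g(\xi)|>\delta)\ge\delta$. By Chebyshev's inequality, we can pick successively $k\ge\delta^3/(4\sigma^2)$ points $z_i$ and functions $g_i$ with $|g_i(z_i)|>\delta$ and $|g_j(z_i)|\le\delta/2$ for $j<i$. The uniform measure on these points gives $k\le C(4\sqrt k/\delta)^v$, which bounds $k$ when $v<2$. The worst-case value of $R_1$ thus tends to $0$ with $\sigma$. We do not determine the exact order in this range, which excludes even the indicators of half-lines.
\end{remark}

\subsection{Block VC classes}

Put $\F'=\{f':f\in\F\}$, $\bar f=f-\pi(f)$ and $\bar\F=\{\bar f:f\in\F\}$. The first assertion below is Lemma 2 in \cite{BP}, whose argument follows \cite{Levental}.

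\begin{lemma}\label{lem:block}
Let $\F$ be VC with constant envelope $U$. Then $\F'$ is VC with envelope $U\ell$, and $\bar\F$ is VC with envelope $2U$, both with the same characteristic as $\F$.
\end{lemma}

\begin{proof}
Given a law $Q'$ on blocks with $Q'(\ell^2)<\infty$, define a probability measure on $E$ by $Q(f)=Q'(\ell f')/Q'(\ell^2)$. Since $(f')^2\le\ell\,(f^2)'$, we have $\|f'\|_{L_2(Q')}\le\|\ell\|_{L_2(Q')}\|f\|_{L_2(Q)}$. For any $Q$, we also have $\|\bar f\|_{L_2(Q)}\le2\|f\|_{L_2((Q+\pi)/2)}$. Apply these two inequalities to differences of functions.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[block Rademacher complexity]\label{th:main}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item Assume (H). Let $\F$ be VC with constant envelope $U$ and characteristic $(C,v)$, and suppose that $\E_A[f'(B_1)^2]\le\sigma^2\le\infty$ for all $f\in\F$. Then
\[
R_{n,B}(\F)\le M\,\Phi_n(U\tau_A,\sigma).
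\]
\item For every law on the positive integers with finite mean, there is a chain satisfying (H) whose regeneration time has this law and which has the following property. For all $n\ge1$, $v\ge2$, $C\ge(3\sqrt e)^v$ and $U,\sigma\in(0,\infty)$, some class $\F$ as in (i), with $\pi(f)=0$ for all $f\in\F$, satisfies
\[
R_{n,B}(\F)\ge\Phi_n(U\tau_A,\sigma)/M.
\]
The chain is aperiodic whenever the support of the law has greatest common divisor $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point (i) is Theorem~\ref{th:upper} applied to the blocks, by Lemma~\ref{lem:block}.

For (ii), let $\tau(y)$ be a function of the first coordinate of $y\in[0,1]^2$ having the given law. Put
\[
E=\{(y,\zeta,i):y\in[0,1]^2,\ \zeta=\pm1,\ 1\le i\le\tau(y)\}.
\]
From $(y,\zeta,i)$ with $i<\tau(y)$, the chain moves to $(y,\zeta,i+1)$. From the atom $A=\{i=\tau(y)\}$, it moves to $(y',\zeta',1)$, where $y'$ and $\zeta'$ are independent and uniform. This chain satisfies (H), and its regeneration time has the given law.

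Let $\U$ be given by Theorem~\ref{th:lower} for $F=U\tau$. Let $\F$ consist of the functions $f_u(y,\zeta,i)=U\zeta u(y)$, $u\in\U$. They are centered, and they form a VC class with envelope $U$ and characteristic $(C,v)$. On a block, $f_u'=\zeta F(y)u(y)$. So the variance constraint holds, and $R_{n,B}(\F)=R_n(F\U)$.
\end{proof}

Proposition~\ref{prop:moments} gives the following replacement for \eqref{eq:BP} and \eqref{eq:CCK}.

\begin{corollary}\label{cor:PM}
In the setting of Theorem~\ref{th:main}(i), with $\sigma<\infty$ in the second line,
\begin{align*}
R_{n,B}(\F)&\lesssim U\|\tau_A\|_p\,n^{1/p}\gamma^{1-1/p},&&1\le p\le2,\\
R_{n,B}(\F)&\lesssim\sigma\sqrt{n\Big(\gamma+v\log_+\frac{U\|\tau_A\|_2}{\sigma}\Big)}+p\,U\|\tau_A\|_p\,n^{1/p}\gamma^{1-1/p},&&p\ge2 .
\end{align*}
Under an exponential moment, the bound of Proposition~\ref{prop:moments}(iii) holds with $F=U\tau_A$.
\end{corollary}

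We now return to the empirical process of the chain. Put
\[
m=\lceil n/\mu\rceil,\qquad I_m=\int_0^\infty\min\{1,m\P_A(\tau_A>t)\}\,dt .
\]
Then $\E_A\max_{k\le m}\ell(B_k)\le I_m$ and $UI_m\le\Phi_m(U\tau_A,\sigma)$.

Call $(X,\F)$ \textit{symmetric} if the law of $(f(X_i))_{f\in\F,\,i\ge1}$ under $\P_\pi$ is unchanged when all the values within each block, the initial one included, are multiplied by an independent Rademacher sign attached to that block. The pairs built in the proof of Theorem~\ref{th:main}(ii) are symmetric.

\begin{lemma}\label{lem:transfer}
Assume (H), and let $\F$ be any class bounded by $U$.
\begin{enumerate}[(i)]
\item For every initial law $\nu$,
\[
\E_\nu Z_n\le20R_{m,B}(\bar\F)+10UI_m+2U\E_\nu[\tau_A\wedge n].
\]
Moreover $\E_\pi[\tau_A\wedge n]\le I_m$.
\item If $(X,\F)$ is symmetric and $\E_A[\tau_A\wedge n]\ge\mu/2$, then $\E_\pi Z_n\ge R_{m,B}(\F)/7$.
\end{enumerate}
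\end{lemma}

\begin{proof}
Let $\eta$ be the least $k$ such that $\ell(B_1)+\cdots+\ell(B_k)\ge n$. Wald's identity, applied to the variables $\ell(B_k)\wedge n$, gives $\E\eta\cdot\E_A[\tau_A\wedge n]\le2n$. Hence
\begin{equation}\label{eq:wald}
\E\eta\le4n/\mu\qquad\text{whenever}\quad\E_A[\tau_A\wedge n]\ge\mu/2 .
\end{equation}

(i) Suppose first that $\E_A[\tau_A\wedge n]<\mu/2$. If $m\P_A(\tau_A>n)\ge1$, then $I_m\ge n$. Otherwise $I_m\ge m\E_A(\tau_A-n)_+\ge n/2$. In both cases $Z_n\le2Un\le4UI_m$.

Suppose now that $\E_A[\tau_A\wedge n]\ge\mu/2$. The times $i\le\tau_A\wedge n$ contribute at most $2U(\tau_A\wedge n)$ to $Z_n$. The other times $i\le n$ lie in $B_1,\ldots,B_\eta$. Group the blocks into consecutive batches of $m$. The first batch contributes at most
\[
\max_{l\le m}\sup_{f\in\F}\Big|\sum_{k\le l}\bar f'(B_k)\Big|+2U\max_{k\le m}\ell(B_k),
\]
and the others satisfy the analogous bound. The variables $\bar f'(B_k)$ are centered by \eqref{eq:pitman}. Symmetrization and L\'evy's inequality \citep[Proposition 2.3]{LT} bound the expectation of the display by $4R_{m,B}(\bar\F)+2UI_m$. Batch $j$ contributes only on the event $\{\eta>(j-1)m\}$, which is independent of it. By \eqref{eq:wald}, the probabilities of these events sum to $\E\lceil\eta/m\rceil\le5$. This proves the first bound.

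For the second, use \eqref{eq:pitman} and $j\P_A(\tau_A\ge j)\le\mu$:
\[
\E_\pi[\tau_A\wedge n]=\sum_{j\ge1}\frac{j\wedge n}{\mu}\,\P_A(\tau_A\ge j)\le\sum_{j\ge1}\min\{1,m\P_A(\tau_A\ge j)\}=I_m .
\]

(ii) Let $k(i)\ge0$ be the index of the block containing time $i$. For a finite set $D$ of times, put
\[
Y(D)=\E_\epsilon\sup_{f\in\F}\Big|\sum_{i\in D}\epsilon_{k(i)}f(X_i)\Big|.
\]
Cut the time axis into windows of $n$ consecutive times. By stationarity and symmetry, $\E_\pi Y(D)=\E_\pi Z_n$ for every window $D$. The function $Y$ is subadditive over disjoint sets. By Jensen's inequality, $Y(D\cap D')\le Y(D)$ whenever $D'$ is a union of blocks.

After the first regeneration, cut the trajectory into i.i.d.\ cycles. Each cycle consists of a core of $m$ blocks, followed by the least number of blocks whose total length is at least $n$. We have $\E Y(\text{core})=R_{m,B}(\F)$. Since $\mu\le2n$, Wald's identity and \eqref{eq:wald} show that the mean length of a cycle is at most $m\mu+4n\le7n$.

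No window meets two cores. The sum of $Y$ over the cores contained in $\{1,\ldots,rn\}$ is therefore at most the sum of $Y$ over the first $r$ windows. Divide by $r$ and let $r\to\infty$. The law of large numbers and Fatou's lemma give $R_{m,B}(\F)/7\le\E_\pi Z_n$.
\end{proof}

\begin{theorem}[expectation bound]\label{th:expectation}
Assume (H). Let $\F$ be VC with constant envelope $U$ and characteristic $(C,v)$, and suppose that $\E_A[\bar f'(B_1)^2]\le\sigma^2\le\infty$ for all $f\in\F$. Then, with $m=\lceil n/\mu\rceil$,
\[
\E_\nu Z_n\le M\Phi_m(U\tau_A,\sigma)+2U\E_\nu[\tau_A\wedge n],\qquad
\E_\pi Z_n\le M\min\{nU,\Phi_m(U\tau_A,\sigma)\}.
\]
Conversely, let $v\ge2$, $\sigma<\infty$ and $n\ge1$. For every law of $\tau_A$ with finite mean, there are a chain and a class satisfying these assumptions such that
\[
\E_\pi Z_n\ge\min\{nU,\Phi_m(U\tau_A,\sigma)\}/M .
\]
\end{theorem}

\begin{proof}
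By Lemma~\ref{lem:block}, Theorem~\ref{th:main}(i) applies to $\bar\F/2$ with the same $U$ and $\sigma$. The upper bounds follow from Lemma~\ref{lem:transfer}(i) and from $Z_n\le2Un$.

For the converse, take the chain of Theorem~\ref{th:main}(ii). If $\E_A[\tau_A\wedge n]\ge\mu/2$, take the class given there for $m$ blocks and apply Lemma~\ref{lem:transfer}(ii). Otherwise, by \eqref{eq:pitman},
\[
\P_\pi(\tau_A\ge n)\ge\E_A(\tau_A-n)_+/\mu>1/2.
\]
On this event, $X_1,\ldots,X_n$ share the same coordinates $(y,\zeta)$. Take for $\U$ the class built in the second step of the proof of Theorem~\ref{th:lower}. Its cells cover the square, so $u(y)=1$ for some $u\in\U$. Thus $Z_n\ge nU$ on this event, and $\E_\pi Z_n\ge nU/2$.
\end{proof}

\begin{remark}[Metropolis--Hastings]
Taking $\sigma=\infty$ and $p=2$ gives $\E_\nu Z_n\lesssim U\|\tau_A\|_2\sqrt{m\gamma}+U\E_\nu\tau_A$. This removes the factor $\sqrt{\log\log n}$ from the expectation bound of \cite{BP} for the random walk Metropolis--Hastings chain. This particular consequence can also be derived from \eqref{eq:CCK}.
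\end{remark}

\section{Application to the kernel density estimator}\label{sec:appli}

Let $X$ take its values in $\mathbb R^d$ (before any splitting), with a bounded stationary density $\pi$. For $0<h_n\le1$, define
\[
\hat\pi_n(x)=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h_n}\Big),\qquad
\mathcal E_n=\sup_{x\in\mathbb Q^d}\big|\hat\pi_n(x)-\E_\pi\hat\pi_n(x)\big|.
\]
The supremum is over rational points to ensure measurability. We assume that $K$ is square integrable, and that $\mathcal K=\{K((x-\cdot)/h_n):x\in\mathbb Q^d\}$ is VC with a constant envelope $U$ and a characteristic that do not depend on $h_n$. This holds for the usual radial and product kernels of bounded variation \citep{NP}.

\begin{theorem}\label{th:kde}
Let $p>1$, and suppose that $r_n=nh_n^{dp/(p-1)}\ge1$.
\begin{enumerate}[(i)]
\item Assume (H) and $\|\tau_A\|_p<\infty$. Suppose that $\nu=\pi$ or that $\E_\nu\tau_A<\infty$. Then
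\[
\E_\nu\mathcal E_n\le c\,r_n^{-\min(1/2,\,1-1/p)}.
\]
The constant $c$ depends only on $p$, $K$, and upper bounds on $\|\pi\|_\infty$, $\|\tau_A\|_p$ and, when $\nu\ne\pi$, $\E_\nu\tau_A$.
\item Let $K=\ind_{[-1/2,1/2]^d}$ and $h_n\le1/4$. For each $n$ there is a chain satisfying (H), with $\|\pi\|_\infty\le2$ and $\|\tau_A\|_p$ bounded by a function of $p$ alone, such that
\[
\E_\pi\mathcal E_n\ge r_n^{-\min(1/2,\,1-1/p)}/M.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The constant $c$ may change from line to line. We have $m\le n$ and $I_m\le2\|\tau_A\|_pm^{1/p}$, and also $n^{1/p}/(nh_n^d)=r_n^{-(1-1/p)}$. By Lemma~\ref{lem:transfer}(i), it is enough to bound $R_{m,B}(\bar{\mathcal K})$. For $p\le2$, Corollary~\ref{cor:PM} bounds it by $cm^{1/p}$, as required.

Let $p>2$. The blocks longer than $m^{1/p}$ contribute at most
\[
2Um\,\E_A[\tau_A\ind_{\{\tau_A>m^{1/p}\}}]\le cm^{1/p}.
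\]
For $1\le2^j\le m^{1/p}$, let $\G_j=\{\bar f'\ind_{\{2^j\le\ell<2^{j+1}\}}:f\in\mathcal K\}$. This class is VC with envelope $F_j=2U\ell\ind_{\{2^j\le\ell<2^{j+1}\}}$, and
\[
\|F_j\|_2^2\le c2^{j(2-p)},\qquad\|F_j\|_{2p}\le c2^{j/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:pitman}, its elements have second moment at most $2^{j+1}\mu\,\pi(\bar f^2)\le c2^jh_n^d$. We may thus take $\sigma_j^2=c\min(2^jh_n^d,2^{j(2-p)})$. Define the real number $j_*$ by $2^{j_*}=h_n^{-d/(p-1)}$. Then
\[
\sigma_j^2\le c\,2^{j_*}h_n^d\,2^{-\min(1,p-2)|j-j_*|},\qquad\log_+(\|F_j\|_2/\sigma_j)\le c\,(1+|j-j_*|).
\]
Theorem~\ref{th:upper} and Proposition~\ref{prop:moments}(ii), used with the exponent $2p$, give
\[
R_m(\G_j)\le c\,\sigma_j\sqrt{m(1+|j-j_*|)}+c\,2^{j/2}m^{1/(2p)} .
\]
Summing over $j$ yields $R_{m,B}(\bar{\mathcal K})\le c\,(m2^{j_*}h_n^d)^{1/2}+cm^{1/p}$. After division by $nh_n^d$, this is at most $c\,(r_n^{-1/2}+r_n^{-(1-1/p)})$.

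(ii) Put $\omega=h_n^{-d/(p-1)}$ if $p>2$, and $\omega=n^{1/p}$ if $p\le2$. Put $\theta=\omega^{-p}$. In both cases $\theta\omega\le h_n^d$ and $n\theta\ge1$. Let $D_+$ and $D_-$ be disjoint closed cubes in $[0,1]^d$, of side $h_n$ and with rational centers $x_\pm$. Let $A$ be the rest of $[0,1]^d$.

From $A$, the chain jumps to a uniform point of $D_+\cup D_-$ with probability $\theta$, and to a uniform point of $A$ otherwise. From a point of $D_+\cup D_-$, it jumps to a uniform point of $A$ with probability $1/\omega$, and stays where it is otherwise. Thus $\tau_A=1$ with probability $1-\theta$, and otherwise $\tau_A=1+G$, where $G$ is geometric with mean $\omega$. It follows that $\mu=1+\theta\omega\le2$, that $\|\pi\|_\infty\le2$, and that $\E_A\tau_A^p$ is bounded in terms of $p$ only.

With $f=\ind_{D_+}-\ind_{D_-}$, the pair $(X,\{f\})$ is symmetric, and $\E_A[\tau_A\wedge n]\ge1\ge\mu/2$. Let $S=\sum_{k\le m}\epsilon_kf'(B_k)$. Since $m\theta\ge1/2$ and $\E G^4\le24\omega^4$, we have
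\[
\E S^2\ge m\theta\omega^2,\qquad\E S^4\le24m\theta\omega^4+3(\E S^2)^2\le51(\E S^2)^2 .
\]
H\"older's inequality gives $\E|S|\gtrsim\omega\sqrt{n\theta}$. By Lemma~\ref{lem:transfer}(ii),
\[
2\,\E_\pi\mathcal E_n\ge\E_\pi|\hat\pi_n(x_+)-\hat\pi_n(x_-)|\gtrsim\frac{\omega\sqrt{n\theta}}{nh_n^d}=r_n^{-\min(1/2,\,1-1/p)}.\qedhere
\]
\end{proof}

\end{document}
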